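\documentclass[twoside,12pt]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{A least-squares identity and a short proof of Brenier's
recovery theorem for the inviscid Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\markboth{}{}

\section*{Abstract}
Brenier has shown that the entropy solution of the inviscid Burgers equation
can be recovered at any prescribed time $T$, even after shocks, from a concave
maximization problem in space and time. We give a short proof of this theorem.
After the substitution $W=(t-T)V$, the functional to be maximized is a constant
minus two squares. One measures the error in the initial condition and the
other the error in the equation. Brenier's shock-free substitute minimizes the
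first and cancels the second. The proof needs no compactness argument and no
duality theorem, and it produces an explicit Lipschitz maximizer.

\subsubsection*{Keywords}
Conservation laws, Burgers equation, entropy solutions, convex optimization,
least squares, convex hull.

\section*{Introduction}
The least-squares method turns a Cauchy problem into a minimization problem,
but for a nonlinear equation it usually gives a non-convex one. In \cite{Br1},
Brenier proposed an alternative for systems of conservation laws
\begin{equation}\label{system}
\partial_tU^\alpha+\partial_i(\F^{i\alpha}(U))=0,\qquad U(0,\cdot)=U_0,
\end{equation}
posed on $[0,T]\times\T^d$, where $\T=\R/\mathbb Z$ and repeated indices are
summed. The unknown takes its values in a convex open set
$\mathcal U\subset\R^m$, the flux $\F$ is smooth, and there is a smooth entropy
$\E$ on $\mathcal U$, with positive definite Hessian, such that
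\begin{equation}\label{symmetry}
\partial^2_{\alpha\beta}\E\,\partial_\gamma\F^{i\alpha}
=\partial^2_{\alpha\gamma}\E\,\partial_\beta\F^{i\alpha}.
\end{equation}
Minimizing $\int\E(U)\,dxdt$ among weak solutions has as its dual the concave
problem
\begin{equation}\label{max}
J=\sup_W\;-\int_{[0,T]\times\T^d}K(\partial_tW,DW)
-\int_{\T^d}W_\alpha(0,\cdot)U_0^\alpha ,
\end{equation}
where $W$ ranges over smooth functions with $W(T,\cdot)=0$, and
\begin{equation}\label{K}
K(A,B)=\sup_{V\in\mathcal U}\;A_\alpha V^\alpha+B_{i\alpha}\F^{i\alpha}(V)-\E(V).
\end{equation}
The basic example is the inviscid Burgers equation
\begin{equation}\label{burgers}
\partial_tu+\partial_x(u^2/2)=0,\qquad \mathcal U=\R,\qquad \E(u)=u^2/2 .
\end{equation}

Two theorems are proved in \cite{Br1}. The first recovers smooth solutions of
(\ref{system}) from (\ref{max}) for small $T$, by a brief computation. The
second, which is our subject, concerns (\ref{burgers}) and holds for every $T$.
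It says that (\ref{max}) yields a shock-free solution $u^T$ which agrees with
the entropy solution at time $T$ (see also \cite{Br2,Br3}). Its proof in
\cite{Br1} combines a priori estimates and compactness in $BV$, a
mollification, Fenchel-Rockafellar duality in the manner of \cite{BB}, a
comparison principle for Hamilton-Jacobi equations, and the transport of a
measure carried by the contact set of a convex hull.

Of these steps we keep only the mollification. The proof rests instead on the
observation that, for the Burgers equation, the concave problem is a
least-squares problem. If $W=(t-T)V$, the functional in (\ref{max}) equals
\begin{equation}\label{identity}
\frac T2\|u_0\|^2-\frac T2\|V(0,\cdot)-u_0\|^2
-\int_{[0,T]\times\T}
\frac{(T-t)^2(\partial_tV+V\partial_xV)^2}{2\,(1+(T-t)\partial_xV)},
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\T)$, and the constraint is
$1+(T-t)\partial_xV\ge0$. So one should project $u_0$ on the set
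$\{f:\,1+Tf'\ge0\}$ and then solve the equation by characteristics. The result
is $u^T$.

We have not found identity (\ref{identity}) in the literature, but several of
the ingredients are known. Multiplication by $t-T$ is Brenier's formula for
smooth solutions. Vorotnikov \cite[Proposition 6.1]{Vo} showed that the same
formula relates $u^T$ to the maximizer given by Brenier's theorem, so the form
of our maximizer is not new; here its optimality is proved directly. Completing
the square in $K$ is standard, and Mirebeau and Stampfli \cite{MS} use it to
analyse a discretization of (\ref{max}) near a smooth solution. The link
between convex hulls and $L^2$ projections on monotone functions is classical
in isotonic regression and in sticky particle dynamics
\cite[Theorem 3.1]{NS}. The regularity of convex hulls is classical too
\cite{KK}. We prove what we need of these facts. Apart from basic real
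analysis, the only result we quote is the Hopf-Lax formula.

Section \ref{smooth} recalls the smooth case, so that both theorems of
\cite{Br1} are covered; it is not used later. The main theorem is stated in
section \ref{statement} and proved in section \ref{proof}.

\section{Smooth solutions}\label{smooth}

\begin{Theorem}[Brenier]\label{consistency}
Let $U$ be a smooth solution of (\ref{system}) and set
$W_\alpha=(t-T)\partial_\alpha\E(U)$. If the matrix
$\partial^2_{\beta\gamma}\E(V)-\partial_iW_\alpha(t,x)\,
\partial^2_{\beta\gamma}\F^{i\alpha}(V)$
is positive definite for all $(t,x,V)\in[0,T]\times\T^d\times\mathcal U$, then
$W$ solves (\ref{max}).
\end{Theorem}

\subsubsection*{Proof of Theorem \ref{consistency}}
This is Brenier's argument. For any competitor in (\ref{max}), take $V=U(t,x)$
in (\ref{K}) and integrate by parts. The value of the competitor is then at
most $\int\E(U)\,dxdt$, with equality if $U(t,x)$ attains the supremum in
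(\ref{K}) at every point. For the given $W$, the function maximized in
(\ref{K}) is concave by assumption. By (\ref{symmetry}), its gradient at $U$ is
$$
\partial_tW_\gamma+\partial_iW_\alpha\,\partial_\gamma\F^{i\alpha}(U)
-\partial_\gamma\E(U)
=(t-T)\,\partial^2_{\alpha\gamma}\E(U)
\bigl(\partial_tU^\alpha+\partial_i(\F^{i\alpha}(U))\bigr)=0 .
$$
Hence equality holds for $W$.
\subsubsection*{End of proof}

\section{Entropy solutions of the Burgers equation}\label{statement}
We fix $T>0$ and a smooth function $\phi_0$ on $\T$, and we write
$u_0=\phi_0'$ and $Q=[0,T]\times\T$. The Hopf-Lax formula
\cite[Section 3.4]{Ev} states that, for a Lipschitz function $\psi$ on $\T$,
the entropy solution of (\ref{burgers}) with initial condition $\psi'$ is
given, for $t>0$ and almost every $x$, by
\begin{equation}\label{hopf}
\partial_x\min_{a\in\R}\Bigl(\psi(a)+\frac{(x-a)^2}{2t}\Bigr)
=\frac{x-a(t,x)}t ,
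\end{equation}
where $a(t,x)$ is a minimizer. Let $u$ be the entropy solution starting from
$u_0$. Define $\phi_0^T$ by requiring that
$$
h(a)=a^2+2T\phi_0^T(a)\quad\text{be the convex hull of}\quad
g(a)=a^2+2T\phi_0(a),
$$
that is, the largest convex function below $g$ on $\R$. Brenier's
\emph{shock-free substitute} $u^T$ is the entropy solution starting from
$u_0^T=(\phi_0^T)'$. We shall prove that it has the following properties.

\begin{Proposition}\label{substitute}
Let $M=\max u_0'\ge0$.

i) The function $\phi_0^T$ is periodic, $u_0^T$ is Lipschitz, and
$\|u_0^T-u_0\|\le\|f-u_0\|$ for every Lipschitz function $f$ on $\T$ such that
$1+Tf'\ge0$.

ii) On $[0,T[\,\times\T$, the function $u^T$ is bounded and locally Lipschitz,
and almost everywhere
$$
\partial_tu^T+u^T\partial_xu^T=0,\qquad -\frac1{T-t}\le\partial_xu^T\le M .
$$

iii) $u^T(T,\cdot)=u(T,\cdot)$.
\end{Proposition}

With the notation
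$$
\rho=1-\partial_xW,\qquad q=\partial_tW,
$$
problem (\ref{max}) for the Burgers equation becomes
\begin{equation}\label{J}
J=\sup_W\J(W),\qquad \J(W)=\int_Q-\frac{q^2}{2\rho}+qu_0 ,
\end{equation}
the supremum being over smooth $W$ with $W(T,\cdot)=0$ and $\rho\ge0$. Here and
below, $0/0=0$ and $c/0=+\infty$ for $c>0$.

As in \cite{Br1}, we enlarge the set of competitors to the class $\mathcal B$
of functions $W$ of bounded variation on $Q$ which are continuous in
$t\in[0,T]$ with values in distributions on $\T$, and which satisfy
$W(T,\cdot)=0$ and $\rho\ge0$. For such $W$, the derivatives $\rho$ and $q$ are
bounded measures on $]0,T[\,\times\T$, and (\ref{J}) is read as
$$
\J(W)=\int\Bigl(-\frac{w^2}2+wu_0\Bigr)d\rho
\quad\text{if $q=w\rho$ with $w\in L^2(\rho)$,}
$$
and $\J(W)=-\infty$ otherwise. A \emph{generalized solution} of (\ref{J}) is a
maximizer of $\J$ over $\mathcal B$ whose value is $J$.

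\begin{Theorem}\label{shock}
For every $T>0$, the function $W^T=(t-T)u^T$ is Lipschitz on $Q$ and is a
generalized solution of (\ref{J}):
$$
\J(W^T)=\max_{\mathcal B}\J=J=\frac T2\bigl(\|u_0\|^2-\|u_0^T-u_0\|^2\bigr).
$$
The corresponding $\rho\ge0$ and $q$ are bounded functions, hence bounded Borel
measures on $Q$. They satisfy $\rho(T,\cdot)=1$ and $q=v\rho$ with $v=u^T$. In
particular, $v(T,\cdot)$ is the entropy solution $u(T,\cdot)$.
\end{Theorem}

\subsubsection*{Remark: why the initial condition changes}
The constraint $\rho\ge0$ allows $V(0,\cdot)=u_0$ in (\ref{identity}) only if
$1+Tu_0'\ge0$, that is, only if $T$ does not exceed the time of the first
shock. For larger $T$, the problem selects the nearest initial condition whose
characteristics do not meet before time $T$.

\section{Proof of Theorem \ref{shock}}\label{proof}
We check that passing to $\mathcal B$ does not raise the supremum, prove
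identity (\ref{identity}), and establish Proposition \ref{substitute}. The
theorem then follows by reading off (\ref{identity}).

\subsection{Generalized competitors}

\begin{Proposition}\label{mollify}
$\J(W)\le J$ for every $W\in\mathcal B$.
\end{Proposition}

\subsubsection*{Proof of Proposition \ref{mollify}}
We use the one-sided mollification of \cite{Br1}. We may assume that $q=w\rho$
with $w\in L^2(\rho)$. Extend $W$ and $w$ by $0$ for $t\ge T$. Since
$W(t,\cdot)\to0$ as $t\uparrow T$, no jump is created and $q=w\rho$ still
holds. Let $\eta_\epsilon\ge0$ be a smooth kernel of integral one supported in
$]-\epsilon,0[\,\times\,]-\epsilon,\epsilon[$. Then
$W_\epsilon=\eta_\epsilon*W$ is smooth on $Q$ and vanishes at $t=T$, with
$\rho_\epsilon=\eta_\epsilon*\rho\ge0$ and $q_\epsilon=\eta_\epsilon*q$. The
Cauchy-Schwarz inequality gives
$q_\epsilon^2\le\rho_\epsilon\,\bigl(\eta_\epsilon*(w^2\rho)\bigr)$, so that
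$$
J\ge\J(W_\epsilon)\ge-\frac12\int w^2\,d\rho+\int_Qq_\epsilon u_0 .
$$
By Fubini's theorem and dominated convergence, the last integral tends to
$\int u_0\,dq$ as $\epsilon\downarrow0$.
\subsubsection*{End of proof}

\subsection{The least-squares identity}

\begin{Proposition}\label{squares}
Let $W\in\mathcal B$ be Lipschitz and let $V=W/(t-T)$. Then $\J(W)$ equals
(\ref{identity}).
\end{Proposition}

\subsubsection*{Proof of Proposition \ref{squares}}
The function $V$ is bounded, and it is locally Lipschitz for $t<T$. From
$\rho=1+(T-t)\partial_xV$ and $q=V+(t-T)\partial_tV$ we get, almost everywhere,
\begin{gather}
q-\rho V=(t-T)(\partial_tV+V\partial_xV),\label{residual}\\
qV-\frac{\rho V^2}2
=\partial_t\Bigl(\frac{(t-T)V^2}2\Bigr)
+\partial_x\Bigl(\frac{(t-T)V^3}6\Bigr).\label{divergence}
\end{gather}
Integrating (\ref{divergence}) up to a time $T'\uparrow T$ shows that its
integral over $Q$ is $\frac T2\|V(0,\cdot)\|^2$. Moreover,
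$\int_Qqu_0=T\int_\T V(0,\cdot)u_0$. Since
$$
\frac{q^2}{2\rho}=\frac{(q-\rho V)^2}{2\rho}+qV-\frac{\rho V^2}2 ,
$$
including where $\rho=0$, we obtain
$$
\J(W)=T\int_\T V(0,\cdot)u_0-\frac T2\|V(0,\cdot)\|^2
-\int_Q\frac{(q-\rho V)^2}{2\rho}.
$$
By (\ref{residual}), this is (\ref{identity}).
\subsubsection*{End of proof}

\subsection{The shock-free substitute}

\subsubsection*{Proof of Proposition \ref{substitute}}
i) The convex hull commutes with translations and with the addition of affine
functions. So $h$ inherits the relation $g(a+1)=g(a)+2a+1$, and $\phi_0^T$ is
periodic.

We have $g''\le L=2+2TM$. For each $r>0$, the convex function
$\frac12\bigl(h(a+r)+h(a-r)-Lr^2\bigr)$ therefore lies below $g$, hence below
$h$. Dividing by $r^2$ and letting $r\to0$, we get $0\le h''\le L$ in the sense
of distributions. Thus $u_0^T$ is Lipschitz and
\begin{equation}\label{slopes}
-1/T\le(u_0^T)'\le M .
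\end{equation}

Near a point where $h<g$, the function $h$ is affine, for otherwise replacing
it by a short chord would give a larger convex function below $g$. So the gap
$\delta=\phi_0-\phi_0^T\ge0$ satisfies $(1+T(u_0^T)')\,\delta=0$ almost
everywhere. Since $u_0^T-u_0=-\delta'$, it follows that, whenever $1+Tf'\ge0$,
$$
T\int_\T(f-u_0^T)(u_0^T-u_0)=T\int_\T(f-u_0^T)'\,\delta
=\int_\T(1+Tf')\,\delta\ge0 .
$$
Expanding $\|(f-u_0^T)+(u_0^T-u_0)\|^2$ gives $\|f-u_0\|\ge\|u_0^T-u_0\|$.

ii) By (\ref{slopes}), the map $(t,a)\mapsto(t,a+tu_0^T(a))$ is a bi-Lipschitz
bijection of $[0,T']\times\R$ onto itself for each $T'<T$. A minimizer in
(\ref{hopf}), for $\psi=\phi_0^T$, satisfies $x=a+tu_0^T(a)$. Therefore
$$
u^T(t,a+tu_0^T(a))=u_0^T(a),\qquad 0\le t<T ,
$$
and $u^T$ is bounded and locally Lipschitz on $[0,T[\,\times\T$.
Differentiating this relation in $t$, at points where $u^T$ is differentiable,
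gives the equation. The relation also shows that each difference quotient of
$u^T(t,\cdot)$ has the form $s/(1+ts)$, where $s\in[-1/T,M]$ is a difference
quotient of $u_0^T$. It thus lies in $[-1/(T-t),M]$.

iii) For $t=T$ and $\psi=\phi_0$, the minimum in (\ref{hopf}) equals
$$
\frac1{2T}\Bigl(x^2+\min_a\,(g(a)-2ax)\Bigr).
$$
For $\psi=\phi_0^T$, one replaces $g$ by $h$. The value does not change,
because $g$ and $h$ have the same affine minorants.
\subsubsection*{End of proof}

\subsection{Conclusion}
Set $J^*=\frac T2\bigl(\|u_0\|^2-\|u_0^T-u_0\|^2\bigr)$. If $W=(t-T)V$ is a
smooth competitor, then $1+T\partial_xV(0,\cdot)=\rho(0,\cdot)\ge0$.
Propositions \ref{squares} and \ref{substitute} i) give $\J(W)\le J^*$. Hence
$J\le J^*$.

Now take $V=u^T$, so that $W=W^T$. By Proposition \ref{substitute} ii) and the
computation (\ref{residual}),
$$
0\le\rho\le1+TM,\qquad q=u^T\rho .
$$
So $W^T$ has bounded derivatives and is Lipschitz on $Q$. It vanishes at
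$t=T$, whence $W^T\in\mathcal B$ and $\rho(T,\cdot)=1$. The last term of
(\ref{identity}) is zero, so $\J(W^T)=J^*$. With Proposition \ref{mollify},
$$
J^*=\J(W^T)\le\sup_{\mathcal B}\J\le J\le J^* ,
$$
and all these numbers are equal. Finally, $v=u^T$ satisfies
$v(T,\cdot)=u(T,\cdot)$ by Proposition \ref{substitute} iii). Theorem
\ref{shock} is proved.

\begin{thebibliography}{Br3}

\bibitem[BB]{BB} J.-D. Benamou, Y. Brenier,
\emph{A computational fluid mechanics solution to the Monge-Kantorovich mass
transfer problem}, Numer. Math. 84 (2000), 375--393.

\bibitem[Br1]{Br1} Y. Brenier,
\emph{Solution by convex minimization of the Cauchy problem for hyperbolic
systems of conservation laws with convex entropy}, arXiv:1710.03754 (2017).

\bibitem[Br2]{Br2} Y. Brenier,
\emph{The initial value problem for the Euler equations of incompressible
fluids viewed as a concave maximization problem},
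Comm. Math. Phys. 364 (2018), 579--605.

\bibitem[Br3]{Br3} Y. Brenier,
\emph{Examples of hidden convexity in nonlinear PDEs}, hal-02928398 (2020).

\bibitem[Ev]{Ev} L. C. Evans,
\emph{Partial differential equations}, 2nd ed., Amer. Math. Soc., 2010.

\bibitem[KK]{KK} B. Kirchheim, J. Kristensen,
\emph{Differentiability of convex envelopes},
C. R. Acad. Sci. Paris S\'er. I 333 (2001), 725--728.

\bibitem[MS]{MS} J.-M. Mirebeau, E. Stampfli,
\emph{Discretization and convergence of the ballistic Benamou-Brenier
formulation of the porous medium and Burgers' equations},
arXiv:2511.02662 (2025).

\bibitem[NS]{NS} L. Natile, G. Savar\'e,
\emph{A Wasserstein approach to the one-dimensional sticky particle system},
SIAM J. Math. Anal. 41 (2009), 1340--1365.

\bibitem[Vo]{Vo} D. Vorotnikov,
\emph{A unified duality framework for barotropic, quantum and Korteweg fluids},
arXiv:2602.18917 (2026).

\end{thebibliography}

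\end{document}
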